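\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sn}{\mathrel{\mathrm{sn}}}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{te}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem*{teo}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem*{mte}{Main Theorem}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{Strat}{Strategies}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Wielandt-like criteria for subnormality in products of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1981 Wielandt conjectured that a subgroup $X$ of a finite product $G=AB$ is subnormal as soon as it is subnormal in $\langle X,X^g\rangle$ for all $g\in A\cup B$. This has been known for soluble $G$. We prove it for every finite group $G$ when $|X:X'|$ is prime to $6$. More generally, the hypothesis always forces $O^2(X)\cap O^3(X)$ to be subnormal in $G$. For arbitrary $G$ and $X$ we prove the conjecture with the two conjugates $X,X^g$ replaced by an absolutely bounded number of conjugates. Whether two conjugates suffice for the primes $2$ and $3$ is left open.
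\end{abstract}

\section{Introduction}

This paper joins two classical themes of finite group theory: the recognition of subnormal subgroups by tests in two variables, and the structure of factorized groups. All groups are finite, and $X\sn G$ means that $X$ is subnormal in $G$.

The first theme starts with the Baer--Suzuki theorem: a conjugacy class generates a $p$-group if any two of its members do. Wielandt extended it to arbitrary subgroups.

\begin{teo}[Wielandt \cite{W74}]
$X\sn G$ if and only if $X\sn\langle X,X^g\rangle$ for all $g\in G$.
\end{teo}

In the second theme one asks which properties of $G=AB$ can be checked on the factors. Subnormality is one of them.

\begin{teo}[Maier \cite{Ma}, Wielandt \cite{W81}]
If $G=AB$ and $X\le A\cap B$ is subnormal in both $A$ and $B$, then $X\sn G$.
\end{teo}

Wielandt proposed a common generalization of the two theorems.

\begin{conj}[Wielandt \cite{W81}]
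Let $G=AB$ and $X\le G$. If $X\sn\langle X,X^g\rangle$ for all $g\in A\cup B$, then $X\sn G$.
\end{conj}

For soluble $G$ this was proved by Maier and Sidki \cite{MS} when $X$ has prime power order, and by Casolo \cite{Ca} for all $X$. See \cite{BKPY} for an extension to $\sigma$-subnormality, again in soluble groups. The difficulty is that the hypothesis on one factor does not make $X$ subnormal in $\langle X,A\rangle$. Fumagalli \cite{Fu} gave a soluble example of this, and showed that the implication does hold if $A$ is subnormal or has prime power index. Related criteria are due to Ho and V\"olklein \cite{HV} and to Fumagalli and Malle \cite{FM}. We know of no earlier proof of the conjecture for arbitrary $G$, even when $X$ has large prime order.

\begin{de}
Let $A,B,X\le G$ and $k\ge2$. We say that $X$ satisfies $(W_k)$ if $X\sn\langle X,X^{g_1},\dots,X^{g_{k-1}}\rangle$ whenever the $g_i$ all lie in $A$ or all lie in $B$.
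\end{de}

The hypothesis of the conjecture is $(W_2)$. We prove the following.

\begin{mte}
Let $G=AB$ be a finite group and $X\le G$.
\begin{itemize}
\item[(1)] If $X$ satisfies $(W_2)$, then $O^2(X)\cap O^3(X)\sn G$. In particular, Wielandt's conjecture holds whenever $|X:X'|$ is prime to $6$.
\item[(2)] There is an absolute constant $k_0$ such that $X\sn G$ if and only if $X$ satisfies $(W_{k_0})$.
\end{itemize}
\end{mte}

This falls short of the full conjecture, which says that $k_0=2$. Part (1) establishes it up to a nilpotent $\{2,3\}$-quotient of $X$. Part (2) has no restriction on $G$ or $X$, but we do not compute $k_0$. Both parts use the classification of finite simple groups, and part (2) also uses the preprint \cite{GLWX}.

Our model is the work of Hauck, Kazarin, Mart\'{\i}nez-Pastor and P\'erez-Ramos \cite{HKMP}, who characterized the products $G=AB$ in which all $\langle a,b\rangle$, with $a\in A$ and $b\in B$, are soluble. From it we take the device which transfers a factorization, together with a two-variable condition, to a simple component (Lemma~\ref{desc}). We also follow its plan of refuting the almost simple configuration and finishing with a comparison of orders. There the contradiction comes from two independent primes, one in each factor. That tool is not available here, because the hypothesis involves only $p$-subgroups. We use instead the orthogonality of $A$-invariant and $B$-invariant functions, with bounds of clique--coclique type in the spirit of Delsarte \cite{De}, applied to the following sets.

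\begin{de}
Fix a prime $p$. A set of $p$-elements is a \emph{$k$-clique} if any $k$ of its members generate a $p$-group. A \emph{clique} is a $2$-clique. Two elements are \emph{adjacent} if they generate a $p$-group.
\end{de}

If $x$ has order $p$, then $\langle x\rangle$ satisfies $(W_k)$ exactly when the orbits $x^A$ and $x^B$ are $k$-cliques. Section~2 treats this situation in almost simple groups. Section~3 contains the proof of the Main Theorem and two consequences. We refer to \cite{DH} for standard facts on subnormal subgroups and to \cite{GLS} for groups of Lie type.

\section{The case of almost simple groups}

This section is devoted to the following result.

\begin{te}\label{as}
Let $N$ be a non-abelian simple group, let $A,B\le\Aut(N)$ with $N\subseteq AB$, and let $x\in\Aut(N)$ have prime order $p$.
\begin{itemize}
\item[(a)] If $p\ge5$, then $x^A$ and $x^B$ are not both cliques.
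\item[(b)] There is an absolute constant $k_1$ such that $x^A$ and $x^B$ are not both $k_1$-cliques.
\end{itemize}
\end{te}

The first three lemmas hold in any group.

\begin{lem}\label{mw}
Let $N\trianglelefteq G$ and $A,B\le G$ with $N\subseteq AB$. After replacing $A,B$ by $A\cap BN$ and $B\cap AN$, we have $AN=BN=AB$. If then $Z\le G$ is subnormal in both $\langle Z^A\rangle$ and $\langle Z^B\rangle$, it is subnormal in $ZN$.
\end{lem}

\begin{proof}
If $ab\in N$, then $a\in BN$ and $b\in AN$. This gives the first assertion. For the second, put $A^*=\langle Z,A\rangle$ and $B^*=\langle Z,B\rangle$. Then $A^*N=B^*N=A^*B^*$, and $Z$ is subnormal in $A^*$ and in $B^*$. Apply the Maier--Wielandt theorem.
\end{proof}

\begin{lem}\label{orth}
Let $D=AB$ be a group.
\begin{itemize}
\item[(a)] On a non-trivial irreducible real or complex $D$-module, one of $A$, $B$ has no non-zero fixed vector.
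\item[(b)] If $D$ is transitive on $\Delta$, and $O$, $O'$ are orbits of $A$, $B$, then $|O||O'|\ge|\Delta|$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Take an invariant inner product. If $A$ fixes $u$ and $B$ fixes $w$, then $\langle u^g,w\rangle$ does not depend on $g\in AB$, and its mean is $0$. So $u=0$ or $w=0$.

(b) The integer $|O^g\cap O'|$ does not depend on $g$, and its mean is $|O||O'|/|\Delta|$.
\end{proof}

For a set $\Xi$ of $p$-elements let $\omega(\Xi)$ be the largest size of a clique in $\Xi$. Put $c_H(x)=|x^H|/\omega(x^H)$.

\begin{lem}\label{dens}
\begin{itemize}
\item[(a)] $c_H(x)\ge|\Xi|/\omega(\Xi)$ for every non-empty $\Xi\subseteq x^H$.
\item[(b)] If $x\in H$ and $R$ is a normal $p'$-subgroup of $H$, then $c_H(x)\ge|x^R|\,c_{H/R}(xR)$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), average $|\Sigma^h\cap\Xi|\le\omega(\Xi)$ over $h\in H$, where $\Sigma$ is a clique in $x^H$. For (b), a clique meets each coset of $R$ at most once, and $|x^H|=|x^R||(xR)^{H/R}|$.
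\end{proof}

\begin{notation}
Up to the end of this section $N,A,B,x$ are as in Theorem~\ref{as}, and we suppose that $x^A$ and $x^B$ are cliques. By Lemma~\ref{mw} we may assume that $D=AB=AN=BN$ is a group. We write $c=c_N(x)$ and denote by $\Omega$ the set of $D$-conjugates of $\langle x\rangle$. Finally, $\Delta$ is the set of Sylow $p$-subgroups of $N$, and $f$ is the number of them normalized by $x$.
\end{notation}

\begin{lem}\label{basic}
\begin{itemize}
\item[(a)] Neither $A$ nor $B$ contains $N$.
\item[(b)] $x^A$ and $x^B$ do not both generate $p$-groups. In particular, one of them contains two non-commuting elements.
\item[(c)] $c\le|x^A|$ and $c^2\le|\Omega|$.
\item[(d)] Each of $A$, $B$ has an orbit of length at most $f^2$ on $\Delta$, and $|\Delta|\le f^4$.
\end{itemize}
\end{lem}

\begin{proof}
Since $O_p(N\langle x\rangle)=1$, (a) follows from the Baer--Suzuki theorem and (b) from Lemma~\ref{mw}.

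(c) The set $\Omega$ is a union of $N$-classes which are conjugate under $D$. Hence the orbits of $\langle x\rangle$ under $A$ and $B$ have length at most $|\Omega|/c$. The product of these lengths is at least $|\Omega|$ by Lemma~\ref{orth}(b).

(d) Let $F$ be the set of fixed points of $x$ on $\Delta$. For $a\in A$ the $p$-group $\langle x,x^a\rangle$ fixes a point, so $|F\cap F^a|\ge1$. The mean of $|F\cap F^a|$ is $\sum_O|F\cap O|^2/|O|$, the sum being over the $A$-orbits. So some orbit has length at most $f^2$. The same holds for $B$, and Lemma~\ref{orth}(b) applies.
\end{proof}

By (a), maximal subgroups of $D$ containing $A$ and $B$ give a factorization listed in \cite{LPS} or \cite{HLS}. So $N$ is alternating, classical, $G_2(3^a)$, $G_2(4)$, $F_4(2^a)$, or one of twelve sporadic groups. The only unitary groups of odd dimension which occur are $U_3(3)$, $U_3(5)$, $U_3(8)$ and $U_9(2)$.

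\begin{Strat}
\begin{description}
\item[(S1)] If adjacent conjugates of $x$ always commute, Lemma~\ref{basic}(b) gives a contradiction. This disposes of abelian Sylow $p$-subgroups.
\item[(S2)] If $x$ normalizes few Sylow $p$-subgroups, we use Lemma~\ref{basic}(d).
\item[(S3)] If $x$ acts on a large $p'$-subgroup, Lemma~\ref{dens} makes $c$ too large for Lemma~\ref{basic}(c).
\item[(S4)] For unipotent $x$ we apply Lemma~\ref{orth}(a) to one constituent of the permutation module on points.
\end{description}
\end{Strat}

Sections \ref{alt}--\ref{spor} prove part (a) of Theorem~\ref{as}, and Section~\ref{small} proves part (b).

\subsection{Alternating groups}\label{alt}

For $p\ge5$, (S1) allows us to assume that the degree is at least $25$. The other primes are included for later use.

\begin{pro}\label{palt}
$N$ is not $A_n$ with $n\ge25$ and $p$ odd, nor with $n\ge34$ and $p=2$.
\end{pro}

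\begin{proof}
By \cite[Theorem D]{LPS} we may assume that $A$ stabilizes a set $\Gamma$ of at least $n-5$ points and contains $\mathrm{Alt}(\Gamma)$. We claim that $x$ fixes $\Gamma$ pointwise. Suppose that it moves $\alpha\in\Gamma$.

Let $p$ be odd. Take a regular four-group $E$ on four points of $\Gamma$, one of which is $\alpha$. Let $1\ne u\in E$. Then $u$ normalizes the $p$-group $P=\langle x,x^u\rangle$. As $u$ moves only four points, it stabilizes the orbit $O=\alpha^P$. Its fixed points in $O$ form an orbit of $C_P(u)$, so it moves $p^a-p^b\le4$ points of $O$, where $|O|=p^a>p^b$. Hence $|O|=p$, and $O$ is the cycle of $x$ through $\alpha$. This holds for all three choices of $u$. So $E$ embeds in $AGL_1(p)$, which is impossible.

Let $p=2$. If $x$ fixes two points of $\Gamma$, let $u$ be a $3$-cycle on these and $\alpha$. Otherwise let $u\in\mathrm{Alt}(\Gamma)$ be a $3$-cycle disjoint from $u^x$. In both cases $x^{-1}x^u$ has order $3$, a contradiction.

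Thus $x$ moves at most five points. If it is a $p$-cycle, (S1) applies. Otherwise it is a double transposition and $|x^A|\le15$. But the elements $(1,2i+1)(2,2i+2)$, $1\le i\le16$, are pairwise non-adjacent, so $c\ge16$. This contradicts Lemma~\ref{basic}(c).
\end{proof}

\subsection{Groups of Lie type}

Let $N$ be defined over $\mathbb F_q$, of characteristic $\ell$. If $N$ is classical, $V$ is its natural module, of dimension $n$ over $\mathbb F_Q$. Here $Q=q^2$ for unitary groups and $Q=q$ otherwise. An automorphism of prime order $p\ge5$ is either inner-diagonal or a field automorphism.

\subsubsection{Field automorphisms}

Let $p\ge5$ and $q=q_0^p$. Let $l$ be the rank and $m$ the number of positive roots of the ambient algebraic group, and write $G(q)$ for the group of inner-diagonal automorphisms. By \cite[Proposition 4.9.1]{GLS}, $\Omega$ lies in one $G(q)$-class and $C_{G(q)}(x)=G(q_0)$. The order formulas give $\frac12t^{2m+l}<|G(t)|<t^{2m+l}$ for $t=q,q_0$.

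Suppose $p=\ell$. Then $|\Delta|>q^m$, and $f$ is the number of Borel subgroups of $G(q_0)$. As $q_0\ge5$,
\[
f<q_0^{m+l}/(q_0-1)^l\le q_0^m(5/4)^l .
\]
So $f^4<q_0^{5m}<|\Delta|$, contrary to Lemma~\ref{basic}(d).

Suppose $p\ne\ell$. Let $R$ be the largest normal $p'$-subgroup of an $x$-invariant Borel subgroup of $N$. The order of a Cartan subgroup of $G(q)$ is a product of factors $q^a-1$, where $a\in\{1,2\}$ and the exponents $a$ add up to $l$. The $p$-part of $(q^a-1)/(q_0^a-1)$ is $1$, except that it is $p$ when $p\mid q_0^a-1$. In either case the $p'$-part is at least $(4q_0^{(p-1)/2})^a$. Since $|G(q):N|\le2^l$, we obtain
\[
c\ge|x^R|\ge q_0^{(p-1)m}\,\bigl(2q_0^{(p-1)/2}\bigr)^l .
\]
Hence $c^2\ge4q_0^{(p-1)(2m+l)}>|G(q):G(q_0)|\ge|\Omega|$, contrary to Lemma~\ref{basic}(c).

\subsubsection{Unipotent elements of classical groups}\label{unip}

We begin with a computation valid in every characteristic. Put $\theta_i=(Q^i-1)/(Q-1)$.

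If $N$ is linear and $n\ge3$, let $\Pi$ be the set of all points and hyperplanes of $V$, and let $M$ be its symmetric incidence matrix. We consider pairs $\Sigma=(I,J)$ of subspaces of dimensions $d$ and $n-d$. Let $\nu(\Sigma,\Sigma')$ be the number of points of $I\cap J'$ plus the number of points of $I'\cap J$. Put $\nu_0=2\theta_d\theta_{n-d}/\theta_n$.

If $N$ preserves a form of Witt index $r\ge2$, let $\Pi$ be the set of singular points and $M$ the matrix of the relation $\perp$, diagonal included. Then $|\Pi|=\theta_r(Q^{r+\kappa-1}+1)$ with $\kappa\in\{0,\frac12,1,\frac32,2\}$, and $\kappa=0$ only for plus type. We consider totally singular $d$-spaces $\Sigma=I$. Let $\nu(I,I')$ be the number of points of $I\cap I'^\perp$. Put
\[
\nu_0=\theta_d\,\frac{|\Pi\cap I^\perp|}{|\Pi|}
=\theta_d\,\frac{\theta_r+\theta_{r-d}Q^{r+\kappa-1}}{\theta_r(Q^{r+\kappa-1}+1)} .
\]

In both cases $\nu_0$ is the mean of $\nu(\Sigma,\Sigma^g)$ over $g\in N$.

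\begin{lem}\label{opp}
Assume that $D$ acts on $\Pi$. Then the mean of $\nu(\Sigma,\Sigma^g)$ over $g\in A$, or over $g\in B$, is at most $\nu_0$.
\end{lem}

\begin{proof}
The orthogonal complement of the $N$-fixed vectors in $\mathbb R\Pi$ is the sum of two eigenspaces $U_+$, $U_-$ of $M$, each irreducible under $N$. The eigenvalues are $\pm q^{(n-2)/2}$ in the linear case, and $Q^{r-1}$, $-Q^{r+\kappa-2}$ otherwise \cite[\S9.4]{BCN}. By Lemma~\ref{orth}(a) we may assume that $A$ fixes no non-zero vector of $U_+$.

Let $u$ be the characteristic vector of the points in $I$, together with the hyperplanes containing $J$ in the linear case. Counting incidences gives
\[
\langle u,Mu^g\rangle=\mathrm{const}+Q^{d-1}\nu(\Sigma,\Sigma^g).
\]
The mean of the left side over $A$ is $\langle\bar u,M\bar u\rangle$, where $\bar u$ is the $A$-mean of $u$. Now $\bar u=u_0+u_-$, where $u_-\in U_-$ and $u_0$ is the constant vector obtained by averaging over $N$. So $\langle\bar u,M\bar u\rangle\le\langle u_0,Mu_0\rangle$, which is the mean over $N$.
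\end{proof}

In the presence of a form we have $\nu_0<\theta_d(Q^{-d}+Q^{1-r-\kappa})$, and $\nu_0<Q^{1-\kappa}/(Q-1)$ if $d=r$. It follows that $\nu_0<1$ in each of these cases:
\begin{itemize}
\item[(U1)] $N$ is linear, and $Q\ge3$ or $d=1$;
\item[(U2)] $N$ is not linear, $Q\ge3$, and $d<r$ or $\kappa>0$;
\item[(U3)] $N$ is not linear, $d\le2$ and $r\ge5$.
\end{itemize}

Now let $x$ be unipotent, and let $\mu$ be the last non-zero power of $x-1$ on $V$. Let $I$ be its image and $J$ its kernel. In the presence of a form, $I$ is totally isotropic and $J=I^\perp$. If $x$ and $x^g$ are adjacent, then $\mu\mu^g$ is nilpotent, so $I$ meets the kernel of $\mu^g$ or $J$ meets its image non-trivially. Therefore
\begin{equation}\label{nonopp}
\nu(\Sigma,\Sigma^g)\ge1\quad\text{for all }g\in A\cup B,
\end{equation}
provided that $I$ is totally singular when $N$ is orthogonal. This is automatic for odd $q$.

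Let $p=\ell\ge5$. In $L_2(q)$ and $U_3(q)$ distinct Sylow $p$-subgroups intersect trivially, so cliques generate $p$-groups, contrary to Lemma~\ref{basic}(b). If $N=P\Omega_8^+(q)$, one of the maximal factors in \cite[Table 4]{LPS} meets $N$ in $\Omega_7(q)$ or in an end-node parabolic subgroup. The class of such a subgroup is moved by triality, so $D$ contains no triality and we may choose $V$ so that $D$ acts on $\Pi$.

Now \eqref{nonopp} contradicts Lemma~\ref{opp}, by (U1) or (U2), unless $\kappa=0$ and $d=r$. In that case $\mu=x-1$ induces a non-degenerate alternating form on $V/I$, so $r$ is even. At least half of the elements $g$ of each factor preserve the two families of maximal totally singular subspaces. For these $\dim(I\cap I^g)$ is even, so $\nu(I,I^g)\ge Q+1$. Both means therefore exceed $Q/(Q-1)>\nu_0$, again a contradiction.

\subsubsection{Semisimple elements of classical groups}

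Let $x$ be inner-diagonal, with $\ell\ne p\ge5$. By (S1), $p$ divides the order of the Weyl group. So $N$ is linear with $n\ge5$, unitary with $n\ge6$ even, or symplectic or orthogonal with $n\ge10$. (The group $U_9(2)$ has abelian Sylow $p$-subgroups.)

Let $\widehat N$ be $GL_n(q)$, $GU_n(q)$, $Sp_n(q)$ or the special orthogonal group; for even $q$ the last means $\Omega_n^\pm(q)$. Lift $x$ to a $p$-element of $\widehat N$. The class $x^{\widehat N}$ maps onto $x^N$ and cliques lift to cliques, so $c\ge c_{\widehat N}(x)$.

Up to scalars, an automorphism of $N$ sends $x$ to an element with the eigenvalues of a power of $x$. So $\Omega$ lies in one class of subgroups under the full isometry group. In the orthogonal case $x$ is conjugate there to $x^{-1}$. Thus $|\Omega|\le|x^{\widehat N}|$ in all cases, and
\begin{equation}\label{sq}
c_{\widehat N}(x)^2\le|x^{\widehat N}| .
\end{equation}
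We call the situation \emph{special} if $N=L_n^\epsilon(q)$ and $p\mid q-\epsilon$, where $L_n^+=L_n$ and $L_n^-=U_n$.

\medskip
\textbf{a)} \emph{No lift of $x$ has order $p$.}
Then we are in the special situation, $q\ge4$, $p\mid n$, and $C=C_{\widehat N}(x)=GL^\epsilon_{n/p}(q^p)$. Let $P$ be a Sylow $p$-subgroup of $\widehat N$. At most $|C|$ conjugates of $P$ contain $x$, so $\omega(x^{\widehat N})\le|P||C|$, and \eqref{sq} gives $|\widehat N|\le|P|^2|C|^3$. We have
\[
|\widehat N|>\tfrac12q^{n^2},\qquad |C|<2q^{n^2/p},\qquad |P|=(q-\epsilon)_p^n\,(n!)_p<\bigl(\tfrac32(q-\epsilon)_p\bigr)^n .
\]
Hence $q^{n(1-3/p)}<\frac94\,16^{1/n}(q-\epsilon)_p^2$. For $n>5$ the left side is at least $q^4$, and the inequality fails. For $n=5$ we have $\epsilon=1$ and $(q-1)_5\le(q-1)/2$, and it fails again.

\medskip
\textbf{b)} \emph{$x$ has order $p$ in $\widehat N$.}
Let $e$ be the order of $Q$ modulo $p$. We first make an observation that holds for classical groups of any dimension.

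\begin{lem}\label{eig}
If two adjacent elements of order $p$ do not commute, then one of them has every $p$-th root of unity as an eigenvalue, with multiplicity at least $e$. Outside the special situation these multiplicities are also at least $2$.
\end{lem}

\begin{proof}
Over the algebraic closure, the $p$-group $P$ which they generate has a non-linear irreducible constituent $U$ on $V$. It is induced from a subgroup $P_0$ of index $p$. One of the generators lies outside $P_0$, and it has all $p$-th roots of unity as eigenvalues on any module induced from $P_0$.

Some element of $P$ acts on $U$ as a scalar of order $p$. So $U$ has at least $e$ distinct Galois conjugates over $\mathbb F_Q$, all occurring in $V$. If $e=1$ and the situation is not special, there is a form, and the dual of $U$ with respect to it is a second constituent.
\end{proof}

By Lemma~\ref{basic}(b), the multiplicities of $x$ satisfy the bounds of Lemma~\ref{eig}.

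Let $E$ be a maximal $x$-invariant totally singular subspace and $V_0=E^\perp/E$. In the linear case let $E=V$ and $V_0=0$. Write $E=C_E(x)\oplus E_1$ with $E_1=[E,x]$. Then $x$ lies in the Levi factor
\[
H=GL(C_E(x))\times H_1\times H_0
\]
of a parabolic subgroup $RH$ of $\widehat N$. Here $H_1=GL(E_1)$, and $H_0$ is the group of the same type as $\widehat N$ on $V_0$. For the group $K$ of $\mathbb F_q$-points of a connected reductive group put $\varpi(K)=|K|/q^{\dim K}$. Put also $\gamma_i=|x^{H_i}|/\omega(x^{H_i})^2$.

The big cell of $C_{\widehat N}(x)$ has $|C_R(x)|^2|C_H(x)|$ elements. Therefore
\[
|x^{\widehat N}|\le\frac{\varpi(\widehat N)}{\varpi(H)}\,|x^R|^2\,|x^H| .
\]
Lemma~\ref{dens} gives $c_{\widehat N}(x)\ge|x^R|\,c_H(x)$. With \eqref{sq} we obtain
\begin{equation}\label{gain}
\varpi(H)\gamma_0\gamma_1\le\varpi(\widehat N)\le\tfrac32 .
\end{equation}
We show that the left side is too large. We use $\varpi(H_0)\ge\frac12$ and $\varpi(GL_j(Q))\ge0.28$; the second bound improves to $0.68$ for $Q\ge4$.

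\emph{The factor $H_0$.} By the maximality of $E$, the eigenvalues of $x$ on $V_0$ are simple, except that $1$ may occur twice in the orthogonal case. So $x$ is regular in $H_0$. Cliques in $x^{H_0}$ are commutative by Lemma~\ref{eig}; in the special situation some root of unity is missing, because $\dim V_0$ is even. Hence $\omega(x^{H_0})$ is at most the order $\prod d_i$ of the Weyl group, where the $d_i\ge2$ are its degrees. The order formulas now give
\[
\gamma_0\ge\prod_i\frac{q^{d_i-1}(q^{d_i}-1)}{(q+1)d_i^2}.
\]
Each factor is at least $1$, except for the value $\frac12$ at $q=d_i=2$. At most two degrees equal $2$, so $\gamma_0\ge\frac14$. For $q\ge4$ each factor is at least $3$.

\emph{The factor $H_1$.} Let $s=\dim E_1$, let $m_j$ be the multiplicities of $x$ on $E_1$, and put $t=s^2-\sum m_j^2$. Then $|x^{H_1}|\ge\varpi(H_1)Q^t$. The eigenvalue $1$ is missing, so cliques in $x^{H_1}$ are commutative. Simultaneous diagonalization gives
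\[
\omega(x^{H_1})\le s!\Big/\prod m_j!\le2^{t/2}.
\]
The group generated by a clique has at most $s/e$ irreducible summands on $E_1$, so we also have $\omega(x^{H_1})\le(p-1)^{s/e}<Q^s$.

Suppose that we are not in the special unitary situation. The bounds on the multiplicities show that $x$ is not scalar on $E_1$, that $s\ge p-1$, and that $s\ge2(p-1)$ if $e\ge4$.
\begin{itemize}
\item If $Q\ge4$, then $t\ge2(s-1)\ge6$ and $\gamma_1\ge\varpi(H_1)(Q/2)^t\ge64\,\varpi(H_1)$. The left side of \eqref{gain} is at least $0.68^3\cdot64/8>2$.
\item If $Q\le3$, then $e\ge3$, $s\ge6$ and $t\ge2s^2/3$. So $\gamma_1\ge\varpi(H_1)Q^{t-2s}\ge2^{12}\varpi(H_1)$. The left side is at least $0.28^3\cdot2^{12}/8>2$.
\end{itemize}
In the special unitary situation $Q\ge16$. If $x$ is not scalar on $E_1$, then $(Q/2)^t\ge64$ and the first estimate applies. Otherwise at least $p-2\ge3$ eigenvalues occur on $V_0$. Then $\gamma_0\ge9$ and $\gamma_1=1$, so the left side is at least $0.68^2\cdot9/2>2$. Thus \eqref{gain} fails in every case.

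\subsubsection{Exceptional groups}

The characteristic is $2$ or $3$, and field automorphisms have been excluded. So $x\in N$. As $p\ge5$ does not divide the order of the Weyl group, the Sylow $p$-subgroups of $N$ are abelian and (S1) applies.

\subsection{Sporadic groups}\label{spor}

Here $x\in N$. Among the twelve groups, only four have a non-abelian Sylow $p$-subgroup $P$ with $p\ge5$. By \cite{Gi}, one factor then contains the subgroup $S$ in the table below. We have $f<|C_N(x)||P|/|N_N(P)|$, and each $S$-orbit on $\Delta$ has length at least $\lambda=|S|/\gcd(|S|,|N_N(P)|)$. The orders are taken from \cite{Atl}.
\[
\begin{array}{|l|c|c|c|c|c|c|}\hline
N&p&|N_N(P)|&|C_N(x)|\le&f<&S&\lambda\ge\\ \hline
HS&5&2000&500&32&M_{22}&5544\\
He&7&6174&1176&66&Sp_4(4)&54400\\
Ru&5&4000&1000&32&{}^2F_4(2)'&22464\\
Co_1,\ x\notin5A&5&10000&36000&2250&Co_2\text{ or }Co_3&10^8\\ \hline
\end{array}
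\]
In each row $f^2<\lambda$, contrary to Lemma~\ref{basic}(d).

There remains the class $5A$ of $Co_1$. As $x^S$ is a clique, $c\le|N:S|\le8386560$. The subgroup $H=3.Suz$ has an element of order $5$ with centralizer of order $5400$. This does not divide $36000$ or $15000$, the centralizer orders of $5B$ and $5C$, so the element is in $5A$. The Sylow $5$-subgroups of $H$ have order $25$. Hence $c\ge|H|/(5400\cdot24)>10^7$, a contradiction.

This proves Theorem~\ref{as}(a).

\subsection{The primes 2 and 3}\label{small}

Groups of bounded rank are handled by a lemma of Helly type.

\begin{lem}\label{helly}
Let $M\trianglelefteq H$, where $M$ has a faithful representation of degree $n$ over some field and every subgroup of $H/M$ is generated by $n$ elements. Then every $4n^2$-clique in $H$ generates a $p$-group.
\end{lem}

\begin{proof}
If all $p$-subgroups of a group are generated by $d$ elements, then its $(d+1)$-cliques generate $p$-groups. Indeed, take a minimal set which does not generate a $p$-group and delete one element. What remains is an irredundant generating set of a $p$-group, so it has at most $d$ members by Burnside's basis theorem.

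It follows that $3n^2$-cliques in $M$ generate $p$-groups. In characteristic different from $p$ we may take $d=\lfloor3n/2\rfloor$ by \cite{Is}. In characteristic $p$ the algebra generated by the elements $y-1$, for $y$ in the clique, is generated by $n^2$ of them, and so is nilpotent.

Let $K$ be a $4n^2$-clique in $H$. By the first paragraph $\langle K\rangle M/M$ is a $p$-group. So at most $n$ members of $K$ generate a $p$-group $P$ with $PM=\langle K\rangle M$. The union $\Xi$ of the groups $M\cap\langle P,y\rangle$, $y\in K$, is a $P$-invariant $3n^2$-clique. Hence $\langle K\rangle=P\langle\Xi\rangle$ is a $p$-group.
\end{proof}

For classical groups of large dimension we use \cite[Corollaries 1.4 and 1.5]{GLWX}. These show that, in a factorization with core-free factors, the soluble residual of one factor is that of the stabilizer of a $1$-space, a non-degenerate $2$-space or an antiflag. This is up to automorphisms of $N$, and symplectic groups in characteristic $2$ may have to be viewed as orthogonal groups, which adds the stabilizers of quadratic forms. The structure and the indices of these stabilizers give the following.

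\begin{lem}\label{large}
There is $n_0$ with the following property. If $N$ is classical of dimension at least $n_0$, then, interchanging the factors if necessary:
\begin{itemize}
\item[(a)] $V=W\oplus Z$, and $A$ contains a quasisimple classical group $S$ which is natural on $W$ and trivial on $Z$. In the linear case $\dim Z=1$. Otherwise $Z=W^\perp$ and $\dim Z\le2$.
\item[(b)] $|N:A\cap N|$ is divisible by a primitive prime divisor which does not divide $2|\Out(N)|$.
\end{itemize}
This holds for every factorization $AB=AN=BN$ in $\Aut(N)$ with $N\not\le A,B$.
\end{lem}

Fix a large even integer $b$, to be specified below, and take $n_0$ much larger than $b$. Call a simple group \emph{large} if it is alternating of degree at least $n_0$ or classical of dimension at least $n_0$. The other simple groups have faithful representations of bounded degree, and the subgroups of their outer automorphism groups need boundedly many generators. Choose $k_1\ge4$ so that, by Lemma~\ref{helly}, $k_1$-cliques generate $p$-groups in
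\begin{itemize}
\item $\Aut(T)$ and $\Aut(T)\wr C_2$, for every simple group $T$ which is not large;
\item $P\Gamma L_j(Q)$, for all $Q$ and all $j\le3b$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{as}(b)]
Suppose that $x^A$ and $x^B$ are $k_1$-cliques. By part (a), Lemma~\ref{basic}(b) and Proposition~\ref{palt}, we have $p\le3$ and $N$ is a large classical group. Let $S,W,Z$ be as in Lemma~\ref{large}.

Suppose first that $N$ is linear and $x$ is a polarity. Choose a $4$-space in $W\cap Z^\perp$ which is non-degenerate for this polarity. The corresponding subgroup $SL_4(q)$ of $S$ is normalized by $x$, which induces an outer automorphism on it. This contradicts the Baer--Suzuki theorem. So $x$ lifts to a semilinear map of $V$, of order $p$ if $p=\ell$.

Let $W'\le W$ have dimension $b$ and be non-degenerate if there is a form. Let $S'\le S$ be the quasisimple classical group on $W'$, acting trivially on a complement which contains $Z$. The space $V'=\sum_iW'x^i$ has dimension at most $3b$. It is invariant under $x$, and under $S'$ because $[V,S']=W'$. Let $R$ be the group induced by $[\langle x\rangle,S']$ on $V'$. It is linear and, by the choice of $k_1$, a $p$-group modulo scalars.

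\medskip
\textbf{a)} $p\ne\ell$.
Modulo scalars, $R$ is generated by $14b^2$ elements \cite{Is}. The least degree of a non-trivial projective representation of $S'$ in characteristic $p$ grows exponentially with $b$ \cite{LS}. We fix $b$ so that it exceeds $14b^2$. Then $S'$ centralizes the Frattini quotient of $R$ modulo scalars. Since $S'$ is quasisimple, it centralizes $R$, and the three subgroups lemma gives $R=1$.

So $x$ commutes with $S'$ on $V'$. It therefore stabilizes $W'$, is linear, and is scalar on $W'$. Any two vectors of $W$ lie in some $W'$, so $x$ is scalar on $W$. It also stabilizes $Z$; in the linear case, apply the same argument to the dual space. All this holds for every member of $x^A$, whence $|x^A|\le Q^4$.

Now take a $5$-space in $W$, totally singular if there is a form. The unipotent radical $U$ of its stabilizer is normalized by $x$, and $|x^U|\ge Q^5$. So $c\ge Q^5$, contrary to Lemma~\ref{basic}(c).

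\medskip
\textbf{b)} $p=\ell$.
Here $R$ is the direct product of $O_p(R)$ and a group of scalars. The three subgroups lemma gives $R=O_p(R)$. Thus $R$ is trivial on the composition factors of $V'$ under $\langle x,S'\rangle$. Exactly one of these factors is non-trivial for $S'$, and it is isomorphic to $W'$. On it $x$ commutes with $S'$, so $x$ is linear and acts trivially there. Hence $W'(x-1)\le C_V(S')$. Varying $W'$, we get
\[
W(x-1)\le Z .
\]

Let $N$ be linear. Write $Z=\langle v\rangle$ and $\mu=x-1$, and let $u\mu=\phi(u)v$ for $u\in W$. Since $\tr\mu=0$, the vector $w=v\mu$ lies in $W$. For $a\in S$ we have
\[
0=\tr(\mu\mu^a)=\phi(wa)+\phi(wa^{-1}).
\]
If $\phi$ and $w$ were both non-zero, we could choose $a$ so that exactly one of the two terms vanishes. So $\mu$ has rank $1$. Then \eqref{nonopp} contradicts Lemma~\ref{opp} and (U1).

Let $N$ preserve a form. As $x$ is an isometry, $W(x-1)$ is a totally singular subspace of $Z$, and so has dimension at most $1$. Hence $[V,x]$ lies in a space which contains $Z$ with codimension at most $1$. The totally isotropic space $I$ of Section~\ref{unip} therefore has dimension at most $2$. If it is totally singular, \eqref{nonopp} contradicts Lemma~\ref{opp} and (U3).

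Otherwise $p=2$, $I=[V,x]$, and $N$ is orthogonal with quadratic form $\varphi$. If $\dim I=1$, then $x$ is a reflection and (S1) applies. If $\dim I=2$, then
\[
u(x-1)=(u,v)w+(u,w)v+\varphi(w)(u,v)v ,
\]
where $v$ is singular, $w\perp v$ and $\varphi(w)\ne0$. The trace of $(x-1)(x^g-1)$ is a non-zero multiple of $(v,v^g)^2$. So \eqref{nonopp} holds for $\Sigma=\langle v\rangle$, and the same contradiction follows.
\end{proof}

\section{The general case}

The next lemma is the argument in step (v) of the proof of the Main Theorem of \cite{HKMP}.

\begin{lem}\label{desc}
Let $N=N_1\times\dots\times N_h$, where the $N_i$ are permuted by $A$ and $B$, and suppose $N\subseteq AB$. Let $A_1,B_1\le\Aut(N_1)$ be the groups induced by $N_A(N_1)$ and $N_B(N_1)$. Then $A_1B_1$ contains all inner automorphisms of $N_1$.
\end{lem}

\begin{proof}
Let $t=ab\in N_1$, and let $d$ be the length of the orbit of $N_1$ under $\langle a\rangle$. Then $a^d$ and $b^d$ normalize $N_1$, and
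\[
a^db^d=(a^{d-1}ta^{-(d-1)})\cdots(ata^{-1})\,t .
\]
All factors but the last centralize $N_1$.
\end{proof}

For $p=2$ we need one further configuration.

\begin{lem}\label{swap}
Let $T$ be non-abelian simple and $N=T\times T$. Let $A,B\le\Aut(N)$ with $N\subseteq AB$, and let $x$ be an involution interchanging the two factors. Then $x^A$ and $x^B$ are not both $k_1$-cliques.
\end{lem}

\begin{proof}
Suppose that they are. We may assume that $AN=BN=AB$ and that $(s,t)^x=(t,s)$. By Lemma~\ref{mw} and the choice of $k_1$, $T$ is large.

If $(s,t)$ lies in $A\cap N$ or in $B\cap N$, then $s^{-1}t$ is a $2$-element. So subgroups of odd order in $A\cap N$ and $B\cap N$ project faithfully to each factor. Let $r$ be a prime not dividing $2|\Out(T)|$. Since $|AB|_r=|T|_r^2$, we get $|A\cap N|_r=|B\cap N|_r=|T|_r$, and $r\nmid|A\cap B^g|$ for all $g\in N$.

If $T=A_n$, take $n/2<r\le n-2$. Both factors contain a pair of $r$-cycles, and all such pairs are conjugate in $N$. This is a contradiction.

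So $T$ is classical. Apply Lemma~\ref{desc} to the first factor. The indices of $A_1\cap T$ and $B_1\cap T$ in $T$ are prime to every $r$ as above. By Lemmas~\ref{mw} and \ref{large}(b) we may assume $T\le A_1$. As $\Out(T)$ is soluble, $A\cap N$ projects onto $T$. It meets each factor in a $2$-group, so $A\cap N=\{(t,t^\alpha):t\in T\}$ for some $\alpha\in\Aut(T)$.

Since $k_1\ge4$, any three commutators $[t,\alpha]$ generate a $2$-group. We have $[t,\alpha]^u=[tu,\alpha][u,\alpha]^{-1}$. So $[t,\alpha]$ is adjacent to all its conjugates, and $\alpha=1$ by the Baer--Suzuki theorem. Now $A$ normalizes the diagonal of $N$ and therefore centralizes $x$. Hence $x^N\subseteq x^{AB}=x^B$ is a clique, contrary to the Baer--Suzuki theorem.
\end{proof}

Put $k_0=k_1$. The Main Theorem is the case $N=G$ of the following statement, which is better suited to induction. Its case (a) contains the theorem of Maier, Sidki and Casolo.

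\begin{pro}\label{gen}
Let $N\trianglelefteq G$ and $A,B,X\le G$ with $N\subseteq AB$. Assume one of the following:
\begin{itemize}
\item[(a)] $X$ satisfies $(W_2)$, $N$ is soluble and $Y=X$;
\item[(b)] $X$ satisfies $(W_2)$ and $Y=O^2(X)\cap O^3(X)$;
\item[(c)] $X$ satisfies $(W_{k_0})$ and $Y=X$.
\end{itemize}
If $YN\sn G$, then $Y\sn G$.
\end{pro}

\begin{proof}
Condition $(W_k)$ passes to quotients of $G$, to subgroups of $A$ and $B$, and to subnormal subgroups of $X$. In (b), $Y$ is the residual of $X$ for nilpotent $\{2,3\}$-groups, so it is preserved by epimorphisms. We use three standard facts \cite[Chapter A]{DH}:
\begin{itemize}
\item a minimal normal subgroup normalizes every subnormal subgroup;
\item if $U\sn H$, then $O_q(H)$ normalizes $O^q(U)$;
\item if $U\sn H$, a component of $H$ either lies in $U$ or centralizes it.
\end{itemize}
Take a counterexample with $|G|+|N|+|X|$ minimal among all three cases. We argue in seven steps.

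\medskip
(i) \emph{We may assume $D=AB=AN=BN$. Then $G=\langle X,A\rangle N$ and $N$ is a minimal normal subgroup. Moreover $YM\sn G$ whenever $1\ne M\trianglelefteq G$, so no such $M$ normalizes $Y$.}

The first claim is Lemma~\ref{mw}. If $\langle X,A\rangle N<G$, minimality gives $Y\sn YN\sn G$. Minimality applied to $G/M$ gives $YM\sn G$. If $1<M<N$, then $M$ could replace $N$.

\medskip
(ii) \emph{If $Z\sn Y$ is normalized by $Z^g$ for all $g\in A\cup B$, then $Z\sn G$.}

Lemma~\ref{mw} gives $Z\sn ZN\sn YN\sn G$.

\medskip
(iii) \emph{$X$ has no components.}

Let $C$ be a component of $X$; it lies in $Y$. For $g\in A\cup B$, both $C$ and $C^g$ are components of $\langle X,X^g\rangle$. By (ii), $C\sn G$. Also, $C^g$ either lies in $X$ or centralizes $X$. So the subgroup $M$ generated by the $A$-conjugates of all components of $X$ normalizes $X$, and it is normalized by $X$, $A$ and $N$. This contradicts (i).

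\medskip
(iv) \emph{$N$ is not abelian.}

Suppose that $N$ is a $q$-group. Then $Y$ is a counterexample in case (a), so we may assume that we are in that case. If $O^q(X)<X$, then $O^q(X)\sn G$ by minimality. So $N$ normalizes $O^q(X)$, and $X\sn XN$. Hence $X=O^q(X)$.

Let $M$ be the set of elements of $O_q(G)$ which normalize $X^a$ for all $a\in A$. We have $O_q(X)\le O_q(G)$ because $XN\sn G$, and $O_q(X)$ normalizes each $X^a$. So $[M,X]\le O_q(X)\le M$. As $A$ and $N$ also normalize $M$, (i) gives $M=1$. Thus $O_q(X)=1$.

By (iii), $X$ has a subnormal subgroup $\langle x\rangle$ of prime order $p\ne q$. Suppose $\langle x\rangle<X$. Then $\langle x\rangle\sn G$ by minimality, so $O_p(G)\ne1$ and $XO_p(G)\sn G$. As $X\cap N=1$, we get $[N,X]\le N\cap XO_p(G)=1$, contrary to (i). So $X=\langle x\rangle$.

Let $P/N=O_p(G/N)$. Then $x\in P$ and $C_N(P)=1$, so $N$ acts regularly on the set $\Delta$ of Sylow $p$-subgroups of $P$. For a conjugate $y$ of $x$, the members of $\Delta$ containing $y$ form an orbit $F_y$ of $C_N(y)$. Choose a character $\xi\ne1$ of $N$ which is trivial on $C_N(x)$. Let $U\le\mathbb C\Delta$ be the sum of the eigenlines of $N$ belonging to the $D$-conjugates of $\xi$. This is a non-trivial irreducible $D$-module. The projection $u$ of the characteristic vector of $F_x$ to $U$ is non-zero.

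For $g\in A\cup B$ the sets $F_x$ and $F_{x^g}$ have a common point. With this point as origin, both become subgroups of $N$, so their Fourier coefficients are non-negative. Hence $\langle u,u^g\rangle\ge0$. It follows that $\sum_{a\in A}u^a$ and $\sum_{b\in B}u^b$ are both non-zero, contrary to Lemma~\ref{orth}(a).

\medskip
(v) \emph{$C_G(N)=1$. In particular $F(G)=1$.}

Let $M\le C_G(N)$ be a minimal normal subgroup of $G$. Since $YM\sn G$, we have $1\ne[N,Y]\le N\cap YM$. The normal subgroup $Y\cap MN$ of $X$ is a subdirect product of $N\cap YM\sn N$ and $M\cap YN\sn M$. Whether or not $M$ is abelian, it has a component. This contradicts (iii).

\medskip
(vi) \emph{$X=\langle x\rangle$ has prime order $p$, and $p\ge5$ in case (b).}

For a prime $q$ let $Z=O_q(O^q(X))$. It lies in the nilpotent residual of $X$, hence in $Y$. For $g\in A\cup B$, the group $Z^g$ normalizes $O^q(X)$ and therefore $Z$. By (ii) and (v), $Z=1$.

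So the nilpotent residual of $X$ centralizes $F(X)=F^*(X)$. It thus lies in $F(X)$, and it is trivial since each $Z$ is. Therefore $X$ is nilpotent. Any subgroup of prime order of $Y$ is again a counterexample by (v), and the claim follows from minimality.

\medskip
(vii) \emph{The contradiction.}

Write $N=T_1\times\dots\times T_h$ with $T_i\cong T$ simple. Put $P=\langle x^A\rangle N=\langle x^B\rangle N$. This is a normal subgroup of $G$, and $P/N$ is a $p$-group. So the orbits of $P$ on the factors $T_i$ have a common length $m$, which is a power of $p$.

If $m=1$, then $x$ induces an automorphism of order $p$ on some $T_i$. Lemma~\ref{desc} yields a configuration excluded by Theorem~\ref{as}.

If $m=2$, we are in case (c). Apply Lemma~\ref{desc} to the products over the $P$-orbits, taking for $N_1$ a pair of factors interchanged by $x$. This contradicts Lemma~\ref{swap}.

Let $m\ge3$, and let $r\ne p$ be an odd prime dividing $|T|$. Let $D_0$ be the kernel of $D$ on the set of factors. Suppose that an $r$-element $a\in A\cap D_0$ centralizes $T_i$, and let $y\in x^A$. The $p$-element $y^{-1}y^a$ acts on $T_i^y$ as $a$ does, so $a$ centralizes $T_i^y$. Thus an $r$-subgroup of $A\cap D_0$ acts faithfully on a product of $h/m$ factors, one from each $P$-orbit. The same holds for $B$.

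Now $|N|$ divides $|A\cap N||B|$, and $(h!)_r<r^{h/(r-1)}$. Taking $r$-parts and $h$-th roots gives
\[
|T|_r<|T|_r^{1/m}\,|\Aut(T)|_r^{1/m}\,r^{1/(r-1)} .
\]
By \cite[Lemma 3.1]{LNTT}, $|T|_r\ge r\,|\Out(T)|_r$. Hence $1-2/m<1/(r-1)$. This is false for $m\ge4$. It is also false for $m=3$, because then $p=3$ and $r\ge5$.
\end{proof}

Taking $X$ cyclic in the Main Theorem gives two forms of the Baer--Suzuki theorem for products.

\begin{cor}
Let $G=AB$ and let $x\in G$ have order prime to $6$. Then $x\in F(G)$ if and only if $\langle x,x^g\rangle$ is nilpotent for all $g\in A\cup B$.
\end{cor}

\begin{cor}
Let $G=AB$ and $x\in G$. Then $x\in F(G)$ if and only if any $k_0$ members of $x^A$, and any $k_0$ members of $x^B$, generate a nilpotent group.
\end{cor}

\begin{rem}
The existence of $k_0$ depends on the factorization. In $GL_n(p)$ let $x=1+E_{12}$, and let $A$ permute the basis cyclically. Any $n-1$ members of $x^A$ generate a $p$-group, while the whole orbit generates $SL_n(p)$. So no bounded test on one subgroup $A$ can force $\langle x\rangle\sn\langle x,A\rangle$.
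\end{rem}

\begin{thebibliography}{99}
\bibitem{BKPY} A. Ballester-Bolinches, S. F. Kamornikov, M. C. Pedraza-Aguilera, X. Yi, On $\sigma$-subnormal subgroups of factorised finite groups, J. Algebra 559 (2020), 195--202.
\bibitem{BCN} A. E. Brouwer, A. M. Cohen, A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.
\bibitem{Ca} C. Casolo, Subnormality in factorizable finite soluble groups, Arch. Math. 57 (1991), 12--13.
\bibitem{Atl} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.
\bibitem{De} P. Delsarte, An algebraic approach to the association schemes of coding theory, Philips Res. Rep. Suppl. 10 (1973).
\bibitem{DH} K. Doerk, T. Hawkes, \emph{Finite Soluble Groups}, de Gruyter, 1992.
\bibitem{Fu} F. Fumagalli, On subnormality criteria for subgroups in finite groups, J. London Math. Soc. 76 (2007), 237--252.
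\bibitem{FM} F. Fumagalli, G. Malle, A generalisation of a theorem of Wielandt, J. Algebra 490 (2017), 474--492.
\bibitem{Gi} M. Giudici, Factorisations of sporadic simple groups, J. Algebra 304 (2006), 311--323.
\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem{GLWX} R. M. Guralnick, C. H. Li, L. Wang, B. Xia, Factorizations of almost simple groups with applications, arXiv:2402.18373.
\bibitem{HKMP} P. Hauck, L. S. Kazarin, A. Mart\'{\i}nez-Pastor, M. D. P\'erez-Ramos, Thompson-like characterization of solubility for products of finite groups, Ann. Mat. Pura Appl. 200 (2021), 337--362.
\bibitem{HLS} C. Hering, M. W. Liebeck, J. Saxl, The factorizations of the finite exceptional groups of Lie type, J. Algebra 106 (1987), 517--527.
\bibitem{HV} C. Y. Ho, H. V\"olklein, A criterion for an element to belong to a given Sylow $p$-subgroup I, J. Algebra 132 (1990), 113--122.
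\bibitem{Is} I. M. Isaacs, The number of generators of a linear $p$-group, Canad. J. Math. 24 (1972), 851--858.
\bibitem{LS} V. Landazuri, G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, J. Algebra 32 (1974), 418--443.
\bibitem{LNTT} M. L. Lewis, G. Navarro, P. H. Tiep, H. P. Tong-Viet, $p$-parts of character degrees, J. London Math. Soc. 92 (2015), 483--497.
\bibitem{LPS} M. W. Liebeck, C. E. Praeger, J. Saxl, The maximal factorizations of the finite simple groups and their automorphism groups, Mem. Amer. Math. Soc. 86 (1990), no. 432.
\bibitem{Ma} R. Maier, Um problema da teoria dos subgrupos subnormais, Bol. Soc. Brasil. Mat. 8 (1977), 127--130.
\bibitem{MS} R. Maier, S. Sidki, A note on subnormality in factorizable finite groups, Arch. Math. 42 (1984), 97--101.
\bibitem{W74} H. Wielandt, Kriterien f\"ur Subnormalit\"at in endlichen Gruppen, Math. Z. 138 (1974), 199--203.
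\bibitem{W81} H. Wielandt, Subnormalit\"at in faktorisierten endlichen Gruppen, J. Algebra 69 (1981), 305--311.
\end{thebibliography}

\end{document}
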